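\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Pj}{\mathbb P}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\NA}{\mathrm{NA}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cpsc}{\mathcal K_X^{\mathrm{psc}}}
\newcommand{\ctpsc}{\mathcal T_X^+}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\title[PSC K\"ahler classes on arbitrary surfaces]{Positive scalar curvature K\"ahler classes on arbitrary compact K\"ahler surfaces}
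\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the K\"ahler classes containing a metric of positive scalar curvature on every compact K\"ahler surface, minimal or not. The criterion is an inequality between intersection numbers. Locally in the class it involves only finitely many configurations of curves and finitely many real parameters. For the blowup of a non-rational geometrically ruled surface at any set of distinct points, we obtain the cone in closed form; it need not be convex. We classify the non-rational ruled surfaces on which positive total scalar curvature is sufficient. It is also sufficient on every very general blowup of $\Pj^2$, but not on the blowup of ten smooth points of a cuspidal cubic.
\end{abstract}

\maketitle

\section{Introduction}

A compact K\"ahler surface carries a K\"ahler metric of positive scalar curvature (PSC) exactly when its Kodaira dimension is $-\infty$. The last step of this classification is due to Brown \cite{Brown}. We study the finer problem of deciding in which classes such metrics occur. Following Sha \cite{ShaVar,ShaCone}, let $\cpsc$ be the cone of K\"ahler classes on a surface $X$ that contain a PSC K\"ahler metric. It lies in
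\[
\ctpsc=\{L\text{ a K\"ahler class}:\ -K_X\cdot L>0\}.
\]

Sha computed $\cpsc$ for minimal surfaces \cite[Theorem~1]{ShaCone}, and found that $\cpsc\ne\ctpsc$ precisely for unstable ruled surfaces over curves of genus $g\ge2$. For non-minimal surfaces, the same paper shows that this inequality persists under blowups and computes the image of $\cpsc$ on a minimal model. It does not determine $\cpsc$ itself. In any dimension, PSC classes are characterized by the coercivity of a functional $\Fcal$ \cite{ShaVar}, and by a uniform stability inequality over all test configurations \cite{ShaStab}. Equality of the two cones is known for toric manifolds, and Sha asks when it holds in general \cite{ShaVar}.

Our main result treats all surfaces. We may assume $\ctpsc\neq\varnothing$. Then $X$ is projective with $h^{2,0}=0$, and it is either rational or ruled over a curve $\Sigma_g$ of genus $g\ge1$. Let $\pi:Y\to X$ be a composition of point blowups, possibly the identity. Call an effective $\mathbb R$-divisor $D$ on $Y$ \emph{admissible} for $L$ if $P=\pi^*L-D$ is nef, and put
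\[
f(D):=D_{\red}\cdot P-K_Y\cdot D,
\]
where $D_{\red}$ is the reduced support. A \emph{path} for $L$ is a family of admissible divisors $D_t=\sum_i d_i(t)C_i$, $0\le t\le1$, with continuous convex coefficients, $D_0=0$ and $D_1\ne0$. Its \emph{weight} is
\[
\Phi(D_\bullet):=\int_0^1f(D_t)\,dt.
\]

\begin{mainresult}\label{thm:criterion}
Let $X$ be a compact K\"ahler surface. A class $L\in\ctpsc$ belongs to $\cpsc$ if and only if every path for $L$ has positive weight.

Moreover, for each compact set $Q\subset\ctpsc$ there are finitely many pairs $(Y,\Delta)$, where $\Delta$ is a simple normal crossing divisor on a blowup $Y$ of $X$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $L\in Q$ it suffices to test piecewise linear paths supported on one of these $\Delta$, with at most $k6^k$ pieces, where $k$ is the number of components of $\Delta$.
\item If $X$ is rational, all components of $\Delta$ are rational. Otherwise $Y=X$, and $\Delta$ consists of the singular fibres and at most one section.
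\end{enumerate}
If $Q$ is semialgebraic, then so is $Q\cap\cpsc$.
\end{mainresult}

Thus no uniform estimate has to be checked, and $\cpsc$ is locally described in $\ctpsc$ by finitely many polynomial inequalities. For blowups of non-rational ruled surfaces at distinct points we can write the inequalities down. Let $F$ denote the fibre class.

\begin{mainresult}\label{thm:formula}
Let $X$ be the blowup of $\Pj(E)\to\Sigma_g$, $g\ge1$, at any finite set of distinct points, with exceptional curves $E_i$. For a section $C\subset X$ put $q_C(L)=\sum(L\cdot E_i)(L\cdot E_j)$, summed over the pairs $i<j$ such that $E_i$ and $E_j$ lie in the same fibre and are both disjoint from $C$. Then
\[
\cpsc=\Bigl\{L\in\ctpsc:\ L\cdot C>(g-1)\,L\cdot F+\frac{q_C(L)}{L\cdot F}\ \text{ for every section }C\Bigr\}.
\]
\end{mainresult}

With no points blown up, this is \cite[Theorem~1(ii)]{ShaCone}. Two points on one fibre can already make $\cpsc$ neither convex nor polyhedral (Example~\ref{ex:nonconvex}). Allowing infinitely near points as well, we answer Sha's question for all non-rational ruled surfaces.

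\begin{mainresult}\label{thm:equality}
Let $X$ be a smooth surface ruled over $\Sigma_g$, $g\ge1$, not necessarily minimal. Then $\cpsc=\ctpsc$ if and only if both of the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Contracting any proper subcurve of a fibre produces only log canonical singularities.
\item If $g\ge2$, no section has negative self-intersection. If $g=1$ and $C$ is a section with $C^2<0$, then each singular fibre is a chain with self-intersections $-1,-2,\dots,-2,-1$ (possibly without $(-2)$-curves), and $C$ meets an end of the chain.
\end{enumerate}
\end{mainresult}

The necessity of (b) for $g\ge2$ is \cite[Theorem~2]{ShaCone}. Rational surfaces show both behaviours too, although the minimal ones are toric.

\begin{mainresult}\label{thm:rational}
Let $X$ be a rational surface.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $(X,B)$ is log canonical for some $B\ge0$ such that $(K_X+B)\cdot C\le0$ for every rational curve $C$. Then $\cpsc=\ctpsc$. This applies when $-K_X$ is nef, when $|-K_X|$ has a reduced member with at most nodes, and when $X$ is the blowup of $\Pj^2$ at any number of very general points.
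\item If $X$ is the blowup of $\Pj^2$ at ten distinct smooth points of a cuspidal cubic, then $\cpsc\subsetneq\ctpsc$.
\end{enumerate}
\end{mainresult}

We do not obtain a closed classification of the rational surfaces with $\cpsc=\ctpsc$. For them, Theorem~\ref{thm:criterion} decides the question class by class, and its finite list is not made explicit.

The weight $\Phi$ is a form of the non-Archimedean $\Fcal$-functional. It extends the slope invariant of Ross--Thomas \cite{RT}, and paths are algebraic versions of the test curves of Ross--Witt Nystr\"om \cite{RWN}. Integral formulas of this kind are due to Xia \cite{Xia}; see also the divisorial stability of Boucksom--Jonsson \cite{BJdiv}. The role of log canonical singularities goes back to Odaka \cite{Odaka}. Conditions on sections of blown-up ruled surfaces appear in the work of Rollin--Singer on scalar-flat metrics \cite{RS}. The main new step here is the reduction to finitely many configurations, which rests on the inequality $-K_X\cdot L>0$.

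\subsection*{Organization of the paper}
Section~\ref{sec:prelim} expresses the coercivity of $\Fcal$ in terms of paths. Section~\ref{sec:finite} carries out the reduction and proves Theorem~\ref{thm:criterion}. Theorems~\ref{thm:formula} and~\ref{thm:equality} are proved in Section~\ref{sec:ruled}, and Theorem~\ref{thm:rational} in Section~\ref{sec:rational}.

\section{Preliminaries}\label{sec:prelim}

We write $V=L^2$ and $\ell=-K_X\cdot L$, and we omit pullbacks from the notation. Fix a very ample divisor $H$ on $X$ and a compact set $Q\subset\ctpsc$. Constants $c>0$ are uniform for $L\in Q$. They do not depend on $Y$ unless $Y$ has been fixed. A path may be parametrized by any compact interval, since rescaling does not change the sign of its weight.

\subsection{Admissible divisors}

We use three standard facts about surfaces.
\begin{enumerate}[label=(S\arabic*)]
\item Nef classes satisfy $P^2\,(M\cdot M')\le2(P\cdot M)(P\cdot M')$, by the Hodge index theorem.
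\item Near a nef and big class, the nef cone is cut out by the finitely many curves orthogonal to that class \cite{BKS}.
\item On a ruled surface, a class that is nonnegative on all fibre components becomes nef after adding a large multiple of $F$.
\end{enumerate}

Let $A(C)\ge1$ be the log discrepancy over $X$ of a prime divisor $C\subset Y$. Let $D$ be admissible. An exceptional curve $C\not\subset D_{\red}$ has $0\le P\cdot C=-D\cdot C\le0$. Therefore
\begin{equation}\label{eq:f}
f(D)=\ell+(K_Y+D_{\red})\cdot P=e(D)-K_X\cdot D,\qquad e(D):=\sum_{C\subset D_{\red}}A(C)\,C\cdot P.
\end{equation}
The last expression shows that $f$ is invariant under pullback to higher blowups. For divisors supported on a fixed curve, $f$ is lower semicontinuous in $(L,D)$. We also have
\begin{equation}\label{eq:bounds}
|K_X\cdot D|\le c\,L\cdot D\le cV,\qquad \ord_CD\le c\,A(C),\qquad P\cdot D\le c\,e(D).
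\end{equation}
The second bound expresses the positivity of the global log canonical threshold, and it implies the third. By the Hodge index theorem,
\begin{equation}\label{eq:hodge}
P\cdot D=L\cdot P-P^2\ge (L\cdot D)(V-L\cdot D)/V.
\end{equation}
If $L\cdot D=0$ and $D\neq0$, then $P\cdot D=-D^2>0$. Hence $V-P^2=L\cdot D+P\cdot D>0$ whenever $D\ne0$.

\begin{lemma}\label{lem:small}
Fix $Y$ and a reduced divisor $\Delta$ on it. There is $\eta>0$ such that $f(D)>L\cdot D$ for all $L\in Q$ and all admissible $D\neq0$ supported on $\Delta$ with coefficients at most $\eta$.
\end{lemma}

\begin{proof}
For small $\eta$ we have $L\cdot D\le V/2$. Then $P\cdot D\ge L\cdot D/2$ by \eqref{eq:hodge}, and $P\cdot D>0$. Since $e(D)\ge P\cdot D/\eta$, the claim follows from \eqref{eq:f} and \eqref{eq:bounds}.
\end{proof}

\begin{lemma}\label{lem:push}
Suppose that $\pi$ factors through a birational morphism $\sigma:Y\to Y'$ to a smooth surface. If $D$ is admissible and $D'=\sigma_*D$ has simple normal crossing support, then $D'$ is admissible, $L\cdot D'=L\cdot D$, and $f(D')\le f(D)$.
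\end{lemma}

\begin{proof}
The class $\sigma_*P$ is nef. Write $K_Y+D_{\red}=\sigma^*(K_{Y'}+D'_{\red})+\sum a_CC$, summed over the $\sigma$-exceptional curves. If $C\subset D_{\red}$, then $a_C$ is a log discrepancy of $(Y',D'_{\red})$, so $a_C\ge0$. Otherwise $P\cdot C=0$. Now apply \eqref{eq:f}.
\end{proof}

\subsection{The $\Fcal$-functional and variation of the class}

Let $\omega\in L$ be a K\"ahler form, and normalize $\Ric(\omega)$ to represent $c_1(X)$. Let $\Mcal$ and $J$ be the Mabuchi and Aubin functionals, divided by the volume. Put $\overline S=2\ell/V$ and $\Fcal=\Mcal+\overline SJ$. Our analytic input is \cite[Theorem~A]{ShaVar}: \emph{a class $L\in\ctpsc$ is PSC if and only if $\Fcal-\delta J$ is bounded below for some $\delta>0$.}

The next lemma lets us work with rational classes. It is a surface version of continuity estimates of Boucksom--Jonsson \cite{BJsyn}.

\begin{lemma}\label{lem:continuity}
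A class $L\in\ctpsc$ is PSC if and only if there is $\delta>0$ such that $\Fcal-\delta J$ is bounded below in every rational class sufficiently close to $L$.
\end{lemma}

\begin{proof}
Normalize potentials by $\sup\varphi=0$ and put $\mu=\omega_\varphi^2/V$. After an integration by parts, the Chen--Tian formula reads
\begin{equation}\label{eq:CT}
\Fcal(\varphi)=\Ent(\mu)+\frac1V\int d\varphi\wedge d^c\varphi\wedge\Ric(\omega)+O(1).
\end{equation}
Together with Tian's $\alpha$-invariant inequality, this gives $c^{-1}J-c\le\Ent\le\Fcal+cJ+c$. So we may replace $J$ by $\Ent$ in the statement, with uniform control of $\delta$.

By Yau's theorem we regard $\Fcal$ as a function of $\mu$. This function is unchanged when $\omega$ is rescaled. Up to scale, each class near $L$ contains a form $\omega'=\omega+\theta$ with $\theta\ge0$ and $\|\theta\|_{C^2}\le\eps$, where $\eps$ is small. Let $\varphi'$ be the $\omega'$-potential of $\mu$, and put $\Lambda=1+\Ent(\mu)$. It suffices to prove
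\begin{equation}\label{eq:compare}
|\Fcal_{\omega'}(\varphi')-\Fcal_\omega(\varphi)|\le c\,\eps^{1/4}\Lambda+c.
\end{equation}

Tian's inequality gives $\int(|\varphi|+|\varphi'|)\,d\mu\le c\Lambda$. Hence both potentials have energy $O(\Lambda)$, and all mixed integrals $\int|\psi_0|\,\omega'_{\psi_1}\wedge\omega'_{\psi_2}$ with $\psi_i\in\{0,\varphi,\varphi'\}$ are $O(\Lambda)$. Put $u=\varphi'-\varphi$, $\psi=(\varphi+\varphi')/2$ and $V'=[\omega']^2$. Then
\[
2\int du\wedge d^cu\wedge\omega'_\psi=\int u\,\bigl((1-V'/V)\,\omega_\varphi^2+2\theta\wedge\omega_\varphi+\theta^2\bigr)\le c\eps\Lambda .
\]
Moreover,
\[
\int du\wedge d^cu\wedge dd^c\psi=\int d\psi\wedge d^cu\wedge(\omega'_{\varphi'}-\omega'_\varphi).
\]
Since $\omega'_\varphi,\omega'_{\varphi'}\le2\omega'_\psi$, Cauchy--Schwarz bounds this by $c\eps^{1/2}\Lambda$ in absolute value. Thus $\|du\|_{L^2}^2\le c\eps^{1/2}\Lambda$, while $\|d\varphi\|_{L^2}^2+\|d\varphi'\|_{L^2}^2\le c\Lambda$. Substituting in \eqref{eq:CT} proves \eqref{eq:compare}.
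\end{proof}

\subsection{The non-Archimedean $\Fcal$-functional of a path}

Let $L$ be rational. A \emph{model} consists of a smooth equivariant modification $\mathcal X\to X\times\Pj^1$ centred over $0$, with simple normal crossing central fibre $\mathcal X_0=\sum b_i\mathcal E_i$, and a class $\mathcal L=L+\sum b_i\phi_i\mathcal E_i$ with $\phi_i\in\mathbb Q$. A model defines a non-Archimedean potential of finite energy, and every ample test configuration is represented by one. Put $\Fcal^{\NA}=\Mcal^{\NA}+\overline SJ^{\NA}$.

We need the following quantitative form of the criterion of \cite{ShaStab}.

\begin{lemma}\label{lem:YTD}
Let $0<\delta'<\delta<\overline S$. If $\Fcal-\delta J$ is bounded below, then $\Fcal^{\NA}\ge\delta J^{\NA}$ on all models. Conversely, the latter inequality implies that $\Fcal-\delta'J$ is bounded below.
\end{lemma}

\begin{proof}
By Trusiani's regularization theorem \cite{Tru}, recalled in \cite[\S1.4]{ShaStab}, a non-Archimedean potential of finite energy and finite entropy is a strong limit of ample test configurations whose entropies converge to its entropy. So it is equivalent to require $\Fcal^{\NA}\ge\delta J^{\NA}$ on ample test configurations, on models, or on all finite energy potentials. The first assertion now follows from the slope formulas of \cite{BHJ19}.

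Suppose that the geodesically convex functional $\Mcal+(\overline S-\delta')J$ is unbounded below. The usual compactness argument \cite{BBJ} gives a geodesic ray along which it has nonpositive slope and $J$ has positive slope. By Li \cite{LiRays}, a ray of finite Mabuchi slope is maximal, and its non-Archimedean potential has $\Mcal^{\NA}$ at most the slope of $\Mcal$ and $J^{\NA}$ equal to the slope of $J$. This contradicts $\Fcal^{\NA}\ge\delta J^{\NA}$.
\end{proof}

\begin{lemma}\label{lem:paths}
The inequality $\Fcal^{\NA}\ge\delta J^{\NA}$ holds on all models if and only if every path satisfies $2\int f(D_t)\,dt\ge\delta\int(V-P_t^2)\,dt$, where $P_t=L-D_t$.
\end{lemma}

\begin{proof}
Take a model, and let $\mathcal E_0$ be the strict transform of $X\times\{0\}$. For $i\ne0$, the valuation $b_i^{-1}\ord_{\mathcal E_i}$ restricts on $X$ to $c_i\ord_{C_i}$, where $c_i\in\mathbb Q_{>0}$ and the $C_i$ are prime divisors on some blowup $Y$. Every such valuation occurs in some $\mathcal X$, and
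\[
K^{\log}:=K^{\log}_{\mathcal X/\Pj^1}=K_X+\sum_{i\neq0}b_ic_iA(C_i)\,\mathcal E_i;
\]
see \cite[Section~4]{BHJ17}. Adding a multiple of $\mathcal X_0$, we assume that all $\phi_i$ are large. Put
\[
G_t=\sum_C\ \max_{i:\,C_i=C}\frac{(t-\phi_i)_+}{c_i}\ C .
\]
Decomposing the sections of multiples of $\mathcal L$ by their $\mathbb C^*$-weight gives
\begin{equation}\label{eq:vol}
\vol(\mathcal L)=3\int_0^{\phi_0}\vol(L-G_t)\,dt.
\end{equation}
Let $T$ be the supremum of those $t\le\phi_0$ for which $L-G_t$ is big. It is also the supremum of the associated potential. Li's formulas for models \cite{LiFujita} are
\[
V\Mcal^{\NA}=\langle\mathcal L^2\rangle\cdot K^{\log}+\tfrac13\overline S\vol(\mathcal L),\qquad VJ^{\NA}=VT-\tfrac13\vol(\mathcal L),
\]
where $\langle\mathcal L^2\rangle$ is the positive intersection product.

For $t<T$, let $L-G_t=P_t+N_t$ be the Zariski decomposition, and put $D_t=G_t+N_t$. This is the least admissible divisor dominating $G_t$, so it is convex and nondecreasing in $t$. Since $N_t$ has at most $\rho(Y)$ components, only finitely many curves occur. Hence $D_t$ extends continuously to $[0,T]$, and it is a path unless it vanishes identically.

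Replacing $\mathcal L$ by $\mathcal L+\eps K^{\log}$ replaces $L$ by $L+\eps K_X$ and $\phi_i$ by $\phi_i+\eps c_iA(C_i)$, and it fixes $\phi_0$. Differentiating \eqref{eq:vol} by \cite{BFJ}, we obtain
\[
\langle\mathcal L^2\rangle\cdot K^{\log}=2\int_0^TP_t\cdot\Bigl(K_X+\sum_{C\subset (G_t)_{\red}}A(C)\,C\Bigr)dt.
\]
Since $P_t$ is orthogonal to the components of $N_t$, the sum contributes $e(D_t)$. Thus
\begin{equation}\label{eq:NA}
V\Fcal^{\NA}=2\int_0^Tf(D_t)\,dt,\qquad VJ^{\NA}=\int_0^T(V-P_t^2)\,dt.
\end{equation}
This proves the ``if'' direction.

Conversely, take a path $D_t$ on $[0,1]$. Approximate each coefficient from below by maxima of finitely many functions $(t-\phi)_+/c$ with rational $\phi\ge0$ and $c>0$. Up to a translation in $t$, each resulting family $G^m_t$ comes from a model: take $\mathcal X$ containing the required valuations, and set $\phi_i=1$ on $\mathcal E_0$ and on all unused components. The associated paths satisfy $G^m_t\le D^m_t\le D_t$. So for each $t<1$ they converge to $D_t$ and eventually have the same support. The inequality passes to the limit in \eqref{eq:NA} by dominated convergence.
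\end{proof}

For $\delta\ge0$ we put $\Phi_\delta(D_\bullet)=\int\bigl(f(D_t)-\delta\,L\cdot D_t\bigr)dt$.

\begin{proposition}\label{prop:uniform}
Let $L\in\ctpsc$. If $L$ is PSC, then every path for $L$ has positive weight. If $L$ is not PSC, then there are classes $L_m\to L$, positive numbers $\delta_m\to0$, and paths for $L_m$ with $\Phi_{\delta_m}<0$.
\end{proposition}

\begin{proof}
Suppose that $L$ is PSC. Choose rational classes $L_m\to L$ with $L_m-L$ ample. A path for $L$ is also a path for $L_m$. Applying Lemmas~\ref{lem:continuity}--\ref{lem:paths} and passing to the limit gives $2\Phi\ge\delta\int(V-P_t^2)\,dt>0$.

Suppose instead that, for some $\delta>0$, we have $\Phi_\delta\ge0$ for all paths and all classes near $L$. By \eqref{eq:f} and \eqref{eq:bounds}, $V-P^2\le c\,f(D)+c'L\cdot D$. Hence $\int(V-P_t^2)\,dt\le(c+c'/\delta)\,\Phi$, and the same three lemmas show that $L$ is PSC.
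\end{proof}

\section{Reduction to finitely many configurations}\label{sec:finite}

\subsection{Bounding the support}

A path of negative weight must pass through nef classes on which $K_Y+D_{\red}$ is quite negative. When such a class has small volume, it produces a ruling.

\begin{lemma}\label{lem:MM}
Let $P$ be an ample rational class on a smooth surface $Y$, with $-K_Y\cdot P\ge\kappa>0$ and $P^2<\kappa^2/16$. Then $Y$ has a ruling whose fibre $F$ satisfies $P\cdot F\le4P^2/\kappa$, and $M\cdot F\le8\,(M\cdot P)/\kappa$ for every nef class $M$.
\end{lemma}

\begin{proof}
Apply the Miyaoka--Mori theorem \cite[Theorem~II.5.8]{Kollar} to a smooth curve in $|mP|$ through a very general point. It gives a rational curve $F$ through that point with $P\cdot F\le4P^2/\kappa$. Such a curve is free, so $F^2\ge0$ and $K_Y\cdot F\le-2$. By the Hodge index theorem, $F^2\le16P^2/\kappa^2<1$. Hence $F$ is a smooth rational curve with $F^2=0$, and so it is a fibre of a ruling. The last bound follows from (S1).
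\end{proof}

\begin{proposition}\label{prop:bounded}
There are $\delta_0>0$ and finitely many pairs $(Y,\Delta)$ as in Theorem~\ref{thm:criterion}\textup{(ii)} with the following property. If $L\in Q$, $0<\delta\le\delta_0$, and some path has $\Phi_\delta<0$, then some path supported on one of these $\Delta$ has $\Phi_\delta<0$.
\end{proposition}

\begin{proof}
Put $\kappa=\ell/2$, and require $\delta_0V\le\kappa$ on $Q$. In this proof ``bounded'' means bounded in terms of $X$ and $Q$.

\smallskip\noindent\emph{Step 1: the endpoint.}
After pulling back, the given path is supported on a simple normal crossing divisor. Among the paths on this divisor with $\Phi_\delta<0$, take one for which $\Delta:=(D_1)_{\red}$ has the fewest components. By truncating it, we may also assume $f(D_1)<\delta L\cdot D_1$. The parts of an admissible divisor on different connected components of $\Delta$ are admissible, and $f$ is additive over them. Hence $\Delta$ is connected. Writing $P=P_1$, we have $f(D_1)<\kappa$, that is,
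\begin{equation}\label{eq:negative}
(K_Y+\Delta)\cdot P<-\kappa .
\end{equation}

\smallskip\noindent\emph{Step 2: a dichotomy.}
We claim that either $\Delta\cdot H$ is bounded, or $Y$ has a ruling with $\Delta\cdot F\le1$ and $L\cdot F$ bounded.

Suppose that $X$ is not rational. By \eqref{eq:negative}, the minimal model program for $(Y,\Delta)$ ends with a Mori fibre space. All curves contracted in the process are rational, and hence vertical over $\Sigma_g$. So $(K_Y+\Delta)\cdot F<0$ for the ruling over $\Sigma_g$, and the second alternative holds.

Suppose that $X$ is rational. Riemann--Roch gives $h^0(K_Y+G)\ge p_a(G)$ for every effective divisor $G\neq0$. Since $\Delta$ is connected, \eqref{eq:negative} forces $p_a(\Delta)=0$. In particular, all components of $\Delta$ are rational.

If $P^2<\kappa^2/16$, perturb $P$ to an ample rational class $P'$ that satisfies this inequality, \eqref{eq:negative}, and $L\cdot P'<2V$. Lemma~\ref{lem:MM} gives a ruling with $L\cdot F\le16V/\kappa$ and $P'\cdot F<\kappa/4$. Then $(K_Y+\Delta+F)\cdot P'<0$. Therefore $\Delta\cdot F-1=p_a(\Delta+F)\le0$.

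If $P^2\ge\kappa^2/16$, we use
\[
h^0(K_Y+\Delta+H)\ge p_a(\Delta+H)\ge\Delta\cdot H-1.
\]
We may assume $\Delta\cdot H\ge3$. The moving part $M$ of this linear system is nef, and $M\cdot P\le H\cdot P\le c$ by \eqref{eq:negative}. By (S1), $M\cdot H$ is bounded. Hence $h^0(Y,M)\le h^0(X,\pi_*M)$ is bounded, and so is $\Delta\cdot H$. This proves the claim.

\smallskip\noindent\emph{Step 3: the ruled alternative.}
Let $Y'\to X$ be the minimal resolution of the induced rational map from $X$ to the base of the ruling. In the non-rational case $Y'=X$. The number of blowups is at most $(\pi_*F)^2\le(L\cdot F)^2/V$, so it is bounded. The image of $\Delta$ on $Y'$ consists of fibre components and at most one section, so it has simple normal crossings. By Lemma~\ref{lem:push} we may push the path forward to $Y'$.

If $D$ contains a smooth fibre $F$ with coefficient $d>0$, then $D-dF$ is admissible, and
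\[
f(D-dF)=f(D)-F\cdot P+d\,(K_{Y'}+D_{\red})\cdot F\le f(D)-d.
\]
Decrease $\delta_0$ so that $\delta_0L\cdot F\le1$. Deleting all smooth fibres from the path then preserves $\Phi_\delta<0$ and $f(D_1)<\kappa$.

The support $\Delta$ now has a bounded number of components. The numbers $(K_{Y'}+\Delta)\cdot C_i$ are bounded by adjunction, and the coefficients of $D_1$ are bounded by \eqref{eq:bounds}. It follows that
\[
\Delta\cdot L=f(D_1)+(K_{Y'}+\Delta)\cdot D_1
\]
is bounded. Thus in both alternatives we have reached a path whose support has bounded degree on $X$.

\smallskip\noindent\emph{Step 4: a finite list.}
If $X$ is not rational, the sections of bounded degree lie in finitely many numerical classes. Admissibility and $f$ depend only on the numerical classes of the components. So it suffices to choose one section in each class.

If $X$ is rational, then $Z=\pi_*\Delta$ is a reduced curve of bounded degree with rational components. It is nonempty, since otherwise $\Phi_\delta\ge0$ by \eqref{eq:f}. Stratify the parameter space of such curves and make finite \'etale base changes. This gives finitely many smooth families $(Y_s,\Delta_s)$ over irreducible bases which contain a log resolution of each $(X,Z)$. Here $\Delta_s$ consists of the strict transform and the exceptional curves, is relatively simple normal crossing, and has labelled components. Pulling back to a common blowup and using Lemma~\ref{lem:push}, we move the path to some $(Y_s,\Delta_s)$.

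Within each family fix a very general member. Every curve on it specializes to an effective cycle on every other member. Hence a class $L-\sum d_iC_{i,s}$ that is nef on some member is nef on the very general one. Intersection numbers are constant in the family, so these very general members form the required list.
\end{proof}

\subsection{Piecewise linear paths}

The coefficients of a path can be straightened one at a time, in a way modelled on the minimal model program.

\begin{lemma}\label{lem:PL}
Let $C_i$, $i\in I$, be distinct curves on $Y$. Let $\Gamma_i$ be divisors with $\Gamma_i\cdot C\ge0$ for every curve $C\ne C_i$. Consider
\[
D_t=G_t+\sum_{i\in I}d_i(t)\,\Gamma_i,\qquad a\le t\le b,
\]
where $G_t$ is affine in $t$, the $d_i$ are convex and Lipschitz, and $L-D_t$ is nef. Let $\lambda$ be a linear function on divisors. Then the $d_i$ can be replaced by convex functions that are linear on the pieces of a common partition into at most $6^{|I|}$ intervals, in such a way that:
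\begin{enumerate}[label=\textup{(\roman*)}]
\item $L-D_t$ remains nef, and $\int_a^b\lambda(D_t)\,dt$ does not increase;
\item the endpoint values are unchanged, initial slopes do not decrease, and final slopes do not increase.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|I|$. If $\lambda(\Gamma_i)\le0$ for all $i$, replace every $d_i$ by its chord.

Otherwise choose $i$ with $\lambda(\Gamma_i)>0$. Let $u\le d_i$ be the maximum of the tangent lines to $d_i$ at $a$ and $b$. Lowering $d_i$ lowers the integral, and it can violate nefness only along $C_i$. If $\Gamma_i\cdot C_i\ge0$, replace $d_i$ by $u$. If $\Gamma_i\cdot C_i<0$, the condition $(L-D_t)\cdot C_i\ge0$ reads $d_i\ge w$, where
\[
w=(\text{an affine function})+\sum_{j\ne i}\gamma_jd_j,\qquad \gamma_j=\frac{\Gamma_j\cdot C_i}{-\Gamma_i\cdot C_i}\ge0.
\]
The function $w$ is convex, and we replace $d_i$ by $\max(u,w)$. In either case the endpoint values and slopes of $d_i$ are unchanged.

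A convex function lies below a given affine function on an interval. So $[a,b]$ splits into at most six intervals, on each of which $d_i$ is affine or equal to $w$. Where $d_i$ is affine, absorb it into $G_t$. Where $d_i=w$, eliminate it by changing $G_t$ and replacing $\Gamma_j$ by $\Gamma_j+\gamma_j\Gamma_i$. This divisor has degree zero on $C_i$ and nonnegative degree on all curves other than $C_j$. Apply the induction hypothesis on each interval. Property (ii) passes to $w$ because $\gamma_j\ge0$, and it ensures that the new functions glue to convex functions on $[a,b]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

\begin{proof}
Necessity is part of Proposition~\ref{prop:uniform}. Enlarge $Q$ to a compact neighbourhood in $\ctpsc$, and take the list given by Proposition~\ref{prop:bounded}. Let $L$ be a class in the original compact set that is not PSC. We construct a path as in (i) with $\Phi\le0$.

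By Propositions~\ref{prop:uniform} and~\ref{prop:bounded}, there are $L_m\to L$, $\delta_m\to0$, and paths $D^m_\bullet$ for $L_m$ with $\Phi_{\delta_m}<0$. After passing to a subsequence, they are all supported on one $\Delta=C_1+\dots+C_k$ from the list.

We first straighten each of these paths. Its support changes at most $k$ times. Linear interpolation on a fine partition containing these times makes the path Lipschitz and preserves $\Phi_{\delta_m}<0$. On an interval where the support is a fixed divisor $\Delta_I$, we have
\[
f(D)=\Delta_I\cdot L_m-(K_Y+\Delta_I)\cdot D.
\]
For admissible $D$ with smaller support, the right side is an upper bound for $f(D)$. Apply Lemma~\ref{lem:PL} on each such interval, with $\Gamma_i=C_i$ and $\lambda(D)=-(K_Y+\Delta_I+\delta_mL_m)\cdot D$. After discarding an initial interval on which it vanishes, $D^m_\bullet$ has at most $k6^k$ linear pieces.

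Next we pass to the limit. Let $|D|$ be the largest coefficient of $D$, and take $\eta$ from Lemma~\ref{lem:small}. That lemma forces $|D^m_1|>\eta$ once $\delta_m\le1$. Extend $D^m_\bullet$ by zero to the left, and reparametrize it affinely by $(-\infty,0]$ so that $|D^m_{-1}|=\eta$. The coefficients are convex, and bounded by \eqref{eq:bounds}. So a subsequence converges locally uniformly on $(-\infty,0)$. The limit $D_t$ is convex and admissible for $L$, has at most $k6^k$ break points, and satisfies $|D_{-1}|=\eta$. Extend it continuously to $t=0$.

The integrands are nonnegative for $t\le-1$ and uniformly bounded below on $[-1,0]$. Fatou's lemma and the lower semicontinuity of $f$ give
\[
\int_{-\infty}^0f(D_t)\,dt\le0.
\]
The leftmost piece of $D_t$ is constant, because it is bounded. It must be zero, since otherwise Lemma~\ref{lem:small} would make the integral infinite. We have thus obtained the required path. This proves the criterion, together with (i) and (ii).

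It remains to prove semialgebraicity. We first note that the nef cone of $Y$ is locally polyhedral at each nef class $P$ with $K_Y\cdot P<0$. If $P^2>0$, this is (S2). If $P^2=0$, apply Lemma~\ref{lem:MM} to ample rational classes tending to $P$. The resulting fibres have bounded degree, so one of them satisfies $P\cdot F=0$. Hence $P$ is a positive multiple of $F$. By (S3), the nef cone agrees near $P$ with the polyhedral cone defined by the fibre components. It follows that the compact convex set
\[
\Pi_Y=\bigl\{P\text{ nef}:\ -K_Y\cdot P\ge\min_Q\ell,\ \ H\cdot P\le\max_QH\cdot L\bigr\}
\]
is a polytope.

The function $f$ is positive at the start of a path. So a path with $\Phi\le0$ can be truncated to one that also has $f(D_1)\le0$, and then $P_1\in\Pi_Y$. For curves $C\not\subset\Delta$ the function $P_t\cdot C$ is concave in $t$. Given $P_1\in\Pi_Y$, nefness therefore needs to be checked only on the components of $\Delta$ at the break points. Finally, $\Phi$ is a piecewise polynomial function of $L$, the break points, and the coefficients at those points. The Tarski--Seidenberg theorem completes the proof.
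\end{proof}

\section{PSC K\"ahler cones on non-rational ruled surfaces}\label{sec:ruled}

\subsection{Log canonical boundaries}

The first two lemmas apply to rational surfaces as well.

\begin{lemma}\label{lem:lc}
Let $(X,B)$ be log canonical with $B\ge0$. If $D$ is admissible and $(K_X+B)\cdot C\le0$ for each component $C$ of $\pi_*D$, then $f(D)\ge0$. A path consisting of such divisors has positive weight.
\end{lemma}

\begin{proof}
Write $\pi^*B=B'+B''$, where $B'$ collects the components contained in $D_{\red}$. Since $A(C)\ge\ord_CB$, formula \eqref{eq:f} gives
\[
f(D)\ge B'\cdot P+\pi^*B\cdot D=B'\cdot L+B''\cdot D\ge0.
\]
The last assertion follows from Lemma~\ref{lem:small}.
\end{proof}

Paths and weights make sense for nef classes too. If a nef class $L_0$ has a path of negative weight, then the same path has negative weight for $L_0+\eps H$ when $\eps>0$ is small. Such classes are not PSC.

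\begin{lemma}\label{lem:nonlc}
Let $L_0$ be nef and big, and let $Z$ be the union of the curves orthogonal to it. If contracting $Z$ gives a singularity that is not log canonical, then $L_0$ has a path of negative weight.
\end{lemma}

\begin{proof}
Let $\Delta=\sum C_i$ be the preimage of $Z$ in a log resolution centred over $Z$. The log discrepancies $a_i$ of the contraction are determined by $(K_Y+\Delta-\sum a_iC_i)\cdot C_j=0$ for all $j$, and we may assume $a_1<0$. By negative definiteness there is $D\ge0$, supported on $\Delta$, with $D\cdot C_1=-1$ and $D\cdot C_j=0$ for $j\ne1$. By (S2), $tD$ is admissible for small $t>0$, and $f(tD)\le-t\,(K_Y+\Delta)\cdot D=ta_1<0$.
\end{proof}

For the rest of this section $X$ is ruled over $\Sigma_g$ with $g\ge1$. We write $K=K_X$ and $a=L\cdot F$. By Theorem~\ref{thm:criterion}, it suffices to consider divisors $D=xC+D_v$ on $X$, where $C$ is a section, $D_v$ is supported on the singular fibres, and $0\le x\le a$. Let $\Theta=(D_v)_{\red}$. For $x>0$, adjunction gives
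\begin{equation}\label{eq:section}
f(D)=L\cdot C-(2g-2)x+\Theta\cdot P-(K+C)\cdot D_v.
\end{equation}

We use two observations. First, let $B$ have coefficients in $[0,1]$, let $B'$ be its part supported on $\Theta$, and let $G\ge0$ be supported on $\Theta$. Then
\begin{equation}\label{eq:trick}
\Theta\cdot P+B\cdot G\ge B'\cdot(P+G).
\end{equation}
Second, suppose that the coefficient $x(t)$ along a path is not identically zero. Its inverse $t(x)$ is concave, so $t'(x)$ is positive and nonincreasing. For any bounded measurable $h$, it follows that
\begin{equation}\label{eq:mix}
\int_{\{x(t)>0\}}h(x(t))\,dt>0\qquad\text{provided that }\int_0^Th(x)\,dx>0\text{ for all }0<T\le a.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:formula}}

\begin{proof}
Fix a section $C$. For $0\le x\le a$, let $N_x$ be the least effective vertical divisor such that $P^0_x=L-xC-N_x$ is nonnegative on all fibre components. It is convex in $x$. Put
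\[
h(x)=L\cdot C-(2g-2)x-(K+C)\cdot N_x=\ell+(K+C)\cdot P^0_x.
\]

We compute $N_x$ in one singular fibre. Let $R$ be the strict transform of the original fibre. Let $E_j$, $j\in J$, be the exceptional curves in it that are disjoint from $C$, and put $\eps_j=L\cdot E_j$ and $r=a-\sum_J\eps_j$. The section meets either $R$ or one further exceptional curve $E_0$. Define $n\in[0,\max_J\eps_j]$ by
\[
\sum_J\min(n,\eps_j)=(x-r)_+,
\]
with $n=0$ if $J$ is empty. The part of $N_x$ in this fibre is
\[
nR+\sum_J(n-\eps_j)_+E_j+(x+n-L\cdot E_0)_+E_0,
\]
where the last term is present only if $C$ meets $E_0$. Indeed, the support is a proper subcurve of the fibre, and the resulting class vanishes on it and is nonnegative on the other components.

This part contributes $\sum_J\min(n,\eps_j)-n$ to $(K+C)\cdot N_x$. The contribution is nondecreasing in $x$, and its integral over $[0,a]$ is
\[
\tfrac12\Bigl(\sum_J\eps_j\Bigr)^2-\tfrac12\sum_J\eps_j^2=\sum_{i<j}\eps_i\eps_j.
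\]
Hence $h$ is nonincreasing, and
\begin{equation}\label{eq:Psi}
\int_0^ah(x)\,dx=a\,(L\cdot C)-(g-1)a^2-q_C(L).
\end{equation}

Suppose that \eqref{eq:Psi} is nonpositive. Then $h(a)\le0$. Since $P^0_a\cdot F=0$, we have $P^0_a\equiv\lambda F$, and $\lambda=\ell-h(a)>0$. On each horizontal curve, the degree of $P^0_x$ is concave in $x$ and positive at both ends. Thus $xC+N_x$ is a path. By \eqref{eq:section} its weight is \eqref{eq:Psi}, so $L$ is not PSC.

Suppose now that \eqref{eq:Psi} is positive for every section. Since $h$ is nonincreasing, $\int_0^Th>0$ for all $0<T\le a$. Vertical divisors satisfy the hypothesis of Lemma~\ref{lem:lc} with $B=\sum R$, summed over the singular fibres. For $x>0$, take instead for $B$ the sum of all the curves $R$ and $E_0$. Then $K+C+B$ is nonpositive on every fibre component. Write $D_v=N_x+G$ with $G\ge0$. By \eqref{eq:section} and \eqref{eq:trick},
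\[
f(D)-h(x)=\Theta\cdot P-(K+C)\cdot G\ge\Theta\cdot P+B\cdot G\ge B'\cdot P^0_x\ge0.
\]
By Lemma~\ref{lem:lc} and \eqref{eq:mix}, all the paths to be tested have positive weight.
\end{proof}

\begin{example}\label{ex:nonconvex}
Take a ruled surface over an elliptic curve with a section $C$ such that $C^2=-1$. Blow up two points of one fibre, away from $C$. Consider
\[
L=C+(1+u)F-\eps_1E_1-\eps_2E_2,\qquad u,\eps_1,\eps_2>0,\quad\eps_1+\eps_2<1.
\]
Since $L\equiv C+uF+R+\sum(1-\eps_i)E_i$, this class is ample. Also $\ell=2u+1-\eps_1-\eps_2>0$ and $L\cdot C=u$. Every other section has degree greater than $1-\max\eps_i$, which exceeds $\eps_1\eps_2$. So $L$ is PSC if and only if
\[
u>\eps_1\eps_2.
\]
This condition is neither convex nor polyhedral.
\end{example}

\subsection{Proof of Theorem~\ref{thm:equality}}

\begin{proof}[Proof of sufficiency]
Let $B$ be the least effective vertical divisor such that $K+B$ is nonpositive on all fibre components. It is the negative part of the relative Zariski decomposition of $-K$. Its support contains no whole fibre, and $K+B$ vanishes on that support. By (a), the coefficients of $B$ are at most $1$. So Lemma~\ref{lem:lc} applies to all vertical divisors.

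Consider a path that involves a section $C$. If $C^2<0$, then $g=1$, and by (b) the class $K+C$ is nonpositive on $C$ and on all fibre components. Lemma~\ref{lem:lc}, with boundary $C$, shows that the weight is positive.

Assume $C^2\ge0$. In the singular fibre $F_b$, let $R_b$ be the component meeting $C$. Put $r_b=L\cdot R_b$, and let $\beta_b\le1$ be the coefficient of $R_b$ in $B$. Contracting all the other components gives a geometrically ruled surface $X_{\min}$, and
\[
K\equiv-2C+(2g-2+C^2)F+\sum_bK_b,
\]
where $K_b\ge0$ is the part of $K_{X/X_{\min}}$ in $F_b$. A smooth curve on a smooth surface is a canonical boundary, so $K_b+R_b\ge F_b$.

For $x>0$ we have $2f-\ell=2(C+\Theta)\cdot P+K\cdot P-K\cdot D$. Expanding gives
\[
2f(D)=\ell+aC^2+(2g-2)(a-2x)+\Bigl(\sum_bK_b+\Theta\Bigr)\cdot P+\bigl(\Theta\cdot P-K\cdot D_v\bigr).
\]
The fourth term is at least $\sum_{R_b\subset\Theta}(a-x)$. By \eqref{eq:trick}, the fifth is at least
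\[
B'\cdot(L-xC)\ge\sum_{R_b\subset\Theta}\beta_b(r_b-x).
\]
If $x>r_b$, then $P\cdot R_b\ge0$ forces $R_b\subset\Theta$, and the fibre $F_b$ contributes at least $a+r_b-2x$. If $x\le r_b$, its contribution is nonnegative. Therefore
\[
2f(D)\ge\ell+(2g-2)(a-2x)+\sum_{b:\,x>r_b}(a+r_b-2x).
\]
For $0<T\le a$, the integral of the right side over $[0,T]$ is
\[
\ell T+(2g-2)\,T(a-T)+\sum_b(T-r_b)_+(a-T)>0.
\]
By \eqref{eq:mix} the path has positive weight, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of necessity]
In each case we find a nef class $L_0$ with $-K\cdot L_0>0$ that has a path of negative weight.

Suppose that a subcurve $Z$ violates (a). Add to $H$ the effective divisor on $Z$ that makes the sum orthogonal to $Z$, and then add a large multiple of $F$. The resulting class $L_0$ is nef and big, is orthogonal only to $Z$, and has $-K\cdot L_0>0$. Now apply Lemma~\ref{lem:nonlc}.

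Suppose that $g\ge2$ and $C^2<0$. Choose $L_0=C+bF$ with
\[
\max\{0,\ g-1+C^2/2\}<L_0\cdot C<g-1.
\]
Then $L_0$ is nef and $-K\cdot L_0>0$. The path $tC$, $0\le t\le1$, has weight $L_0\cdot C-(g-1)<0$.

Finally, suppose that $g=1$, $C^2=-n<0$, and some singular fibre is not as in (b). Start from the component $R_1$ of this fibre that meets $C$. It has multiplicity one, and $(K+C)\cdot R_1\ge0$. As long as $(K+C)\cdot R_i=0$, the equation $F\cdot R_i=0$ shows that $R_i$ has exactly one new neighbour $R_{i+1}$, again of multiplicity one. If we reached a component of negative $(K+C)$-degree, the fibre would be as in (b). So we reach a chain $R_1,\dots,R_j$, properly contained in the fibre, with $(K+C)\cdot R_i=0$ for $i<j$ and $(K+C)\cdot R_j>0$.

Let $N$ be the divisor on this chain with $(C+N)\cdot R_i=0$ for all $i$. Its coefficients are positive, so $(K+C)\cdot N>0$. Take a nef class $M$ that vanishes on the chain and is positive on all other fibre components. After scaling $M$ and adding fibres, (S3) lets us assume that $M-C-N$ is nef too. For small $\eps>0$ put
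\[
L_0=C+\eps M+(n-\eps M\cdot C)F,\qquad D_t=tC+(t-1)_+N,\quad 0\le t\le1+\eps.
\]
Then $L_0\cdot C=0$ and $-K\cdot L_0=n+O(\eps)>0$. For $t\le1$, the class $L_0-D_t$ is the sum of $(1-t)C$ and a nef class, and it has degree $tn$ on $C$. So it is nef. For $t\ge1$ it is nef by the choice of $M$, and it vanishes on the chain. By \eqref{eq:section}, $f(D_t)=-(t-1)_+\,(K+C)\cdot N$. Hence the weight is negative.
\end{proof}

\section{PSC K\"ahler cones on rational surfaces}\label{sec:rational}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
(i) By Theorem~\ref{thm:criterion}, only paths supported on rational curves need to be tested. Lemma~\ref{lem:lc} shows that they have positive weight. If $-K_X$ is nef, take $B=0$. If $|-K_X|$ has a reduced member with at most nodes, take that member for $B$.

For a very general blowup of $\Pj^2$ we check that $B=0$ works. Fix an integral class $\gamma$ with $K_X\cdot\gamma>0$. By the properness of the space of stable maps, the configurations of distinct points for which $\gamma$ is represented by a stable map of genus zero form a closed subvariety of the configuration space. This subvariety omits the configurations lying on a smooth cubic. Indeed, the strict transform of the cubic is then an anticanonical elliptic curve, which meets every rational curve nonnegatively. Outside these countably many proper subvarieties, every rational curve $C$ satisfies $K_X\cdot C\le0$.

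(ii) Let $H_0$ be the class of a line. Let $C\equiv3H_0-\sum E_i\equiv-K_X$ be the strict transform of the cubic, so that $C^2=-1$. The class
\[
L_0=3C+H_0=10H_0-3\sum_{i=1}^{10}E_i
\]
vanishes on $C$, is positive on every other curve, and has square $10$. Since $K_X+C\equiv0$ and $(X,C)$ is not log canonical at the cusp, the contraction of $C$ is not log canonical. By Lemma~\ref{lem:nonlc}, $L_0$ has a path of negative weight. For small $\eps>0$, the class $L_0+\eps H_0$ is therefore not PSC. However, it is ample and satisfies $-K_X\cdot(L_0+\eps H_0)=3\eps>0$.
\end{proof}

If the ten points lie instead on a smooth cubic, the class $L_0+\eps H_0$ is still ample, and it is PSC by part (i). The cuspidal example also shows that blowups $Y\neq X$ cannot be omitted from Theorem~\ref{thm:criterion}. For an admissible divisor $D$ on $X$ itself, \eqref{eq:f} gives $f(D)\ge\ell$ if $D$ contains $C$, and $f(D)\ge C\cdot D\ge0$ otherwise. So every path on $X$ has positive weight.

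\begin{thebibliography}{99}

\bibitem{BKS} T.~Bauer, A.~K\"uronya and T.~Szemberg, \emph{Zariski chambers, volumes, and stable base loci}, J. Reine Angew. Math. 576 (2004).

\bibitem{BBJ} R.~Berman, S.~Boucksom and M.~Jonsson, \emph{A variational approach to the Yau--Tian--Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021).

\bibitem{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. 18 (2009).

\bibitem{BHJ17} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier 67 (2017).

\bibitem{BHJ19} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. 21 (2019).

\bibitem{BJdiv} S.~Boucksom and M.~Jonsson, \emph{A non-Archimedean approach to K-stability, II: divisorial stability and openness}, arXiv:2206.09492.

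\bibitem{BJsyn} S.~Boucksom and M.~Jonsson, \emph{Measures of finite energy in pluripotential theory: a synthetic approach}, preprint (2023).

\bibitem{Brown} G.~Brown, \emph{The sign of scalar curvature on K\"ahler blowups}, preprint (2024).

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LiRays} C.~Li, \emph{Geodesic rays and stability in the cscK problem}, arXiv:2001.01366.

\bibitem{LiFujita} C.~Li, \emph{K-stability and Fujita approximation}, arXiv:2102.09457.

\bibitem{Odaka} Y.~Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. 177 (2013).

\bibitem{RS} Y.~Rollin and M.~Singer, \emph{Non-minimal scalar-flat K\"ahler surfaces and parabolic stability}, Invent. Math. 162 (2005).

\bibitem{RT} J.~Ross and R.~Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. 72 (2006).

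\bibitem{RWN} J.~Ross and D.~Witt Nystr\"om, \emph{Analytic test configurations and geodesic rays}, J. Symplectic Geom. 12 (2014).

\bibitem{ShaVar} Z.~Sha, \emph{A variational characterization of positive scalar curvature K\"ahler metrics}, arXiv:2608.20023.

\bibitem{ShaStab} Z.~Sha, \emph{Positive scalar curvature K\"ahler metrics and shifted $K$-stability}, arXiv:2608.20030.

\bibitem{ShaCone} Z.~Sha, \emph{Positive scalar curvature K\"ahler cones on compact complex surfaces}, arXiv:2609.27870.

\bibitem{Tru} A.~Trusiani, preprint on the Yau--Tian--Donaldson conjecture and special Fujita approximations (2026), Corollary~A; companion paper to arXiv:2609.31089.

\bibitem{Xia} M.~Xia, \emph{Pluripotential-theoretic stability thresholds}, arXiv:2012.12039.

\end{thebibliography}

\end{document}
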